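\documentclass[11pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}[section]

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\atw}{\mathrm{tw}_{\alpha}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\load}{\mathrm{load}}

\title{Poly-logarithmic Tree-Independence via Random Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\em tree-independence number} of a graph $G$ is the least $k$ for which $G$ has a tree decomposition with no more than $k$ pairwise non-adjacent vertices in any bag. The {\em clique number} of $G$ is the largest number of pairwise adjacent vertices in $G$.

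Chudnovsky, E~S and Lokshtanov proved that a hereditary graph class has poly-logarithmic tree-independence number exactly when its $n$-vertex members have treewidth polynomial in their clique number and $\log n$. We give a short and self-contained proof. It uses the minimax theorem to route paths whose load is dominated by a random independent set. This makes both the independence-container theorem and the rounding of the balanced separator linear program unnecessary. The argument also shows that every hereditary class with treewidth bounded by a function of the clique number has tree-independence number $n^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A tree decomposition describes a graph as a collection of overlapping pieces arranged along a tree. Formally, a {\em tree decomposition} of $G$ is a tree $T$ together with a {\em bag} $\chi(t)\subseteq V(G)$ for each node $t$, such that every edge of $G$ lies within some bag, and the nodes whose bags contain any given vertex form a non-empty subtree of $T$. The {\em treewidth} $\tw(G)$ is the least $k$ for which all bags can be chosen to have at most $k+1$ vertices.

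For dense graphs it is more informative to measure a bag by its independent sets. Write $\alpha(X)$ for the largest size of an independent subset of $X\subseteq V(G)$, and $\omega(G)$ for the largest size of a clique of $G$. The {\em tree-independence number} $\atw(G)$ is the least $k$ for which all bags can be chosen to satisfy $\alpha(\chi(t))\leq k$. This parameter is due to Yolov~\cite{Yolov} and, independently, to Dallard, Milani\v{c} and \v{S}torgel~\cite{dms2}.

A graph class is {\em hereditary} if it contains all induced subgraphs of its members, and {\em $(\tw,\omega)$-bounded} if the treewidth of its members is bounded by a function of their clique number. Dallard et al.~\cite{dms3} conjectured that these two properties force bounded tree-independence number, and Chudnovsky and Trotignon~\cite{CT} found a counterexample. Chudnovsky, E~S and Lokshtanov~\cite{CEL} then showed that a poly-logarithmic version of the conjecture is true. Our aim is a short proof of their theorem.

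\begin{restatable}[\cite{CEL}]{theorem}{MainThm}\label{thm:main}
For a hereditary graph class $\mathcal{C}$, each of the following statements implies the other two. In all of them, $G$ ranges over the members of $\mathcal{C}$ with $n=|V(G)|\geq 3$.
\begin{enumerate}
\item[(i)] For some positive integer $c_1$, every $G$ satisfies $\atw(G)\leq(\log n)^{c_1}$.
\item[(ii)] For some positive integer $c_2$, every $G$ satisfies $\atw(G)\leq(\omega(G)\log n)^{c_2}$.
\item[(iii)] For some positive integer $c_3$, every $G$ satisfies $\tw(G)\leq(\omega(G)\log n)^{c_3}$.
\end{enumerate}
\end{restatable}

The difficult implication is {\em (iii) $\rightarrow$ (i)}. We obtain it by taking $s=\lceil\log n\rceil$ in the next theorem, which concerns a single graph.

\begin{restatable}{theorem}{SingleThm}\label{thm:single}
Let $G$ be an $n$-vertex graph and let $s,w$ be positive integers. If every induced subgraph of $G$ with clique number at most $8s$ has treewidth less than $w$, then
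$$\atw(G)\ \leq\ 2^{18}\, s^4\, w^5\, n^{1/s}\,\log^3(4n).$$
\end{restatable}

Taking $s$ to be a large constant gives a further consequence, which we have not seen stated elsewhere. Say that a parameter is {\em sub-polynomial} on a class if, for every $\eta>0$, it is $O(n^\eta)$ on the $n$-vertex members of the class.

\begin{restatable}{corollary}{SubpolyCor}\label{cor:subpoly}
Let $\mathcal{C}$ be a hereditary graph class. If treewidth is sub-polynomial on $\{G\in\mathcal{C} : \omega(G)\leq q\}$ for every fixed $q$, then tree-independence number is sub-polynomial on $\mathcal{C}$. In particular, this holds if $\mathcal{C}$ is $(\tw,\omega)$-bounded.
\end{restatable}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It begins by constructing {\em independence-containers}: quasi-polynomially many sets of small independence number, such that every clique lies in one of them. Building on Korchemna et al.~\cite{Korchemna}, it then sets up a balanced separator linear program with a variable for each container. A primal solution is rounded by region growing, and a dual solution is used to sample induced paths whose union has small clique number and large treewidth. A Robertson--Seymour type argument connects the separators to tree decompositions.

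We keep the plan of sampling induced paths from a dual solution. The main change is that we apply duality {\em first}, against all independent sets of $G$, and choose the containers {\em afterwards}. Suppose that no set of small independence number separates two large vertex sets. The minimax theorem then gives a random path $P$, joining a uniformly random pair of vertices except with small probability, and a random independent set $J$, such that
$$\mathbb{P}[z\in P]\ \leq\ \delta\cdot\mathbb{P}[z\in J]\qquad\text{for every vertex } z,$$
where $\delta$ is small. The containers now only have to meet this particular $J$ in few vertices on average, and such containers are easy to find. Two samples of $J$ induce a bipartite graph, which is sparse by hypothesis. Hence the vertices can be ordered so that the later neighbors of each vertex have small expected intersection with $J$, and these $n$ neighborhoods serve as containers. We finish by sampling one path for each edge of a grid. The union of these paths has small clique number and large treewidth, which is a contradiction.

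There are two other savings. Region growing is replaced by repeatedly halving a set of centers. Also, since poly-logarithmic losses are harmless, we build the tree decomposition by simply adding a separator to all bags and recursing.

Several ingredients come from earlier work. Lemma~\ref{lem:cut} is a container-free form of the threshold rounding in~\cite[Theorem~4.1]{CEL}, which extends that of~\cite{Korchemna}. Theorem~\ref{thm:routing} is modeled on the flow-cut theorem of Leighton and Rao~\cite{LR}. Taking two samples of a random independent set is an idea of Esperet, Kang and Thomass\'e~\cite[Theorem~3.1]{EKT}. Grohe and Marx~\cite{GM} built brambles by sampling paths from a flow, and Korhonen and Lokshtanov~\cite{KL} sampled such paths along the edges of a fixed graph of bounded degree. Recently Bonnet and Chang~\cite{BC} used the latter method under vertex capacities $x$ for which $\sum_{uv\in E(G)}x_ux_v$ is small; a sum of this kind also drives our Lemma~\ref{lem:containers}. Munaro~\cite{Munaro} proved a strongly sublinear counterpart of Theorem~\ref{thm:main}, using degeneracy to control the cliques of a randomly chosen induced subgraph.

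\medskip
\noindent{\bf Overview of the paper.}
Section~\ref{sec:prelim} lists the classical facts that we use. Section~\ref{sec:cut} turns vertex lengths into separators, and Section~\ref{sec:routing} uses this to construct $P$ and $J$. The containers are found in Section~\ref{sec:containers} and the paths are sampled in Section~\ref{sec:sampling}. The three results above are deduced in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} closes with a question.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. The graph under discussion is $G$, its vertex set is $V$, and $n=|V|\geq1$. We write $\log$ for the base $2$ logarithm and $[m]$ for $\{1,\dots,m\}$. The neighborhood of $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. Two disjoint vertex sets are {\em anti-complete} if no edge joins them.

A path may consist of a single vertex, and we often identify a path with its vertex set. For $A,B\subseteq V$, an {\em $A$--$B$ path} starts in $A$ and ends in $B$, and an {\em $A$--$B$ separator} is a vertex set that meets all such paths. The sets $A$ and $B$ may overlap, and the separator may meet them.

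For $x:V\to\mathbb{R}_{\geq0}$ and $X\subseteq V$, let $x(X)=\sum_{v\in X}x(v)$. The {\em $x$-length} of a path $P$ is $x(P)$, so both ends are counted. We call $x$ {\em admissible} if $x(J)\leq1$ for every independent set $J$.

The following three propositions are the only results used without proof.

\begin{proposition}[Minimax theorem~\cite{vN}]\label{prop:minimax}
Let $M$ be a finite real matrix. Suppose that for every probability distribution $x$ on the rows there is a column $j$ with $\sum_i x(i)M_{ij}\leq0$. Then there is a probability distribution $y$ on the columns with $\sum_j M_{ij}\,y(j)\leq0$ for every row $i$.
\end{proposition}

\begin{proposition}[See~\cite{Diestel} for (a) and (b), and~\cite{dms2} for (c)]\label{prop:basic}
Let $H$ be a graph and let $w,t$ be positive integers.
\begin{enumerate}
\item[(a)] If $B_1,\dots,B_m$ are pairwise intersecting vertex sets that induce connected subgraphs of $H$, then every tree decomposition of $H$ has a bag meeting all of them.
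\item[(b)] If $\tw(H)<w$, then $H$ has at most $(w-1)|V(H)|$ edges.
\item[(c)] The complete bipartite graph $K_{t,t}$ has tree-independence number $t$.
\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{ES}]\label{prop:ramsey}
A graph with no independent set of size $t$ and with clique number at most $\omega$ has fewer than $\binom{\omega+t-1}{t-1}\leq(\omega+1)^{t-1}$ vertices.
\end{proposition}

\section{Separators from Vertex Lengths}\label{sec:cut}

We first show that two sets which are far apart under an admissible length function have a separator of small independence number.

\begin{lemma}\label{lem:cut}
Let $x$ be admissible, let $\rho>0$, and let $A,B\subseteq V$. If every $A$--$B$ path has $x$-length greater than $\rho$, then there is an $A$--$B$ separator $S$ with $\alpha(S)\leq 8\log(4n)/\rho$.
\end{lemma}

\begin{proof}
Put $y(v)=x(v)+1/n$. Then $1/n\leq y(v)\leq2$ for every $v$, and $y(J)\leq2$ for every independent set $J$. Let $d(v)$ be the least $y$-length of a path from $A$ to $v$, or $\infty$ if there is no such path. Thus $d(v)=y(v)$ for $v\in A$, $d(v)>\rho$ for $v\in B$, and $d(v)\leq d(u)+y(v)$ for every edge $uv$. For real $r$ define
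$$S_r=\{v\in V : r<d(v)\leq r+y(v)\}.$$
If $0\leq r\leq\rho$, then on any $A$--$B$ path the first vertex $v$ with $d(v)>r$ lies in $S_r$. So $S_r$ is an $A$--$B$ separator.

Partition $V$ into the classes $V_\lambda=\{v:\lambda/2<y(v)\leq\lambda\}$, where $\lambda$ ranges over the powers of two in $[1/n,2]$. There are at most $\log(4n)$ classes, and $\alpha(V_\lambda)\leq4/\lambda$. If $u\in S_r\cap V_\lambda$ and $v\in S_{r'}\cap V_\lambda$ with $r'\geq r+2\lambda$, then
$$d(v)\ >\ r+2\lambda\ \geq\ d(u)+y(v),$$
so $u$ and $v$ are distinct and non-adjacent. Hence, for fixed $r$, the sets $S_{r+2\lambda j}\cap V_\lambda$ with $j\in\mathbb{Z}$ are pairwise disjoint and anti-complete, and therefore
$$\int_{-\infty}^{\infty}\alpha(S_r\cap V_\lambda)\,dr\ =\ \int_0^{2\lambda}\sum_{j\in\mathbb{Z}}\alpha(S_{r+2\lambda j}\cap V_\lambda)\,dr\ \leq\ 2\lambda\cdot\alpha(V_\lambda)\ \leq\ 8.$$
Summing over the classes gives $\int_0^\rho\alpha(S_r)\,dr\leq8\log(4n)$, so $S=S_r$ works for some $r\in[0,\rho]$.
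\end{proof}

\section{Routings via the Minimax Theorem}\label{sec:routing}

Let $0<\epsilon\leq1/3$ and $k>0$. We call $G$ {\em $(\epsilon,k)$-inseparable} if $\alpha(S)>k$ for every $A$--$B$ separator $S$ with $|A|,|B|\geq\epsilon n$. An {\em $\epsilon$-routing} $R$ assigns to each pair $(u,v)\in V^2$ a value $R(u,v)$, which is either an induced $u$--$v$ path or $\emptyset$, so that at most $2\epsilon n^2$ pairs receive $\emptyset$. Its {\em load} at a vertex $z$ is
$$\load_R(z)=\frac{|\{(u,v)\in V^2 : z\in R(u,v)\}|}{n^2}.$$
The goal of this section is the following.

\begin{theorem}\label{thm:routing}
Let $G$ be $(\epsilon,k)$-inseparable and let $\delta=16\log^2(4n)/k$. Then there are a random $\epsilon$-routing $R$ and a random independent set $J$ such that $\mathbb{E}[\load_R(z)]\leq\delta\cdot\mathbb{P}[z\in J]$ for every $z\in V$.
\end{theorem}

\begin{proof}
We first deal with one length function at a time.

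\begin{claim}\label{clm:center}
For every admissible $x$ there is an $\epsilon$-routing whose paths all have $x$-length at most $\delta$.
\end{claim}

\begin{proof}
Let $\rho=8\log(4n)/k$. Write $\Ball(X,r)$ for the set of vertices that can be reached from $X$ by a path of $x$-length at most $r$. Then
\begin{equation}\label{eq:grow}
|X|\geq\epsilon n\quad\text{implies}\quad|\Ball(X,\rho)|>(1-\epsilon)n,
\end{equation}
since otherwise Lemma~\ref{lem:cut}, applied to $X$ and $V\setminus\Ball(X,\rho)$, contradicts inseparability.

We construct sets $A_1\supseteq A_2\supseteq\cdots$ with $|\Ball(A_i,i\rho)|>(1-\epsilon)n$. By~\eqref{eq:grow} we may take $A_1=V$. If $|A_i|\geq2$, split $A_i$ into two parts whose sizes differ by at most one. The balls of radius $i\rho$ around the two parts cover $\Ball(A_i,i\rho)$. So for one part $A_{i+1}$, the set $X=\Ball(A_{i+1},i\rho)$ has at least $(1-\epsilon)n/2\geq\epsilon n$ vertices. As $\Ball(X,\rho)\subseteq\Ball(A_{i+1},(i+1)\rho)$, the required bound follows from~\eqref{eq:grow}.

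For some $i\leq\lceil\log n\rceil+1\leq\log(4n)$, the set $A_i$ is a single vertex $c$. Hence there is a set $U$ of more than $(1-\epsilon)n$ vertices, each joined to $c$ by a path of $x$-length at most $\rho\log(4n)=\delta/2$. For $u,v\in U$, the vertices of the two corresponding paths include those of an induced $u$--$v$ path, which we assign to $(u,v)$. The remaining pairs, of which there are at most $2\epsilon n^2$, receive $\emptyset$.
\end{proof}

Consider the matrix with a row for each $z\in V$, a column for each pair $(R,J)$ of an $\epsilon$-routing and an independent set, and entries $\load_R(z)-\delta\cdot\mathbf{1}[z\in J]$. Given a probability distribution $x$ on $V$, choose an independent set $J$ maximizing $x(J)$. Then $x/x(J)$ is admissible, and the routing $R$ that Claim~\ref{clm:center} provides for it satisfies
$$\sum_{z\in V}x(z)\,\load_R(z)\ =\ \frac{1}{n^2}\sum_{(u,v)\in V^2}x(R(u,v))\ \leq\ \delta\cdot x(J).$$
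Proposition~\ref{prop:minimax} now yields the desired distribution on pairs $(R,J)$.
\end{proof}

\section{Containers from a Random Independent Set}\label{sec:containers}

The next lemma takes the place of the independence-container theorem of~\cite{CEL}.

\begin{lemma}\label{lem:containers}
Suppose that every bipartite induced subgraph of $G$ has treewidth less than a positive integer $w$. Let $J$ be a random independent set and put $p(z)=\mathbb{P}[z\in J]$. Then there is a family $\mathcal{F}$ of $n$ vertex sets such that $p(F)\leq2w$ for every $F\in\mathcal{F}$, and every clique of $G$ is contained in a member of $\mathcal{F}$.
\end{lemma}

\begin{proof}
We claim that every non-empty $U\subseteq V$ contains a vertex $z$ with $p(N(z)\cap U)\leq2(w-1)$. This is clear if $p(U)=0$. Otherwise let $J'$ be an independent copy of $J$, and count the adjacent pairs $(z,z')$ with $z\in J\cap U$ and $z'\in J'\cap U$. As $J$ is an independent set, these pairs give distinct edges of the bipartite graph $G[(J\cup J')\cap U]$. Taking expectations and using Proposition~\ref{prop:basic}(b), we get
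$$\sum_{z\in U}p(z)\,p(N(z)\cap U)\ \leq\ (w-1)\cdot\mathbb{E}\big[\,|(J\cup J')\cap U|\,\big]\ \leq\ 2(w-1)\sum_{z\in U}p(z),$$
and the claim follows by averaging.

Starting from $U=V$, repeatedly choose such a vertex $z$, add the set $N[z]\cap U$ to $\mathcal{F}$, and delete $z$ from $U$. Each added set $F$ has $p(F)\leq1+2(w-1)$. A clique is contained in the set that is added when the first of its vertices is deleted.
\end{proof}

\section{Sampling Paths along a Grid}\label{sec:sampling}

We now combine the routing with the containers to find a separator.

\begin{theorem}\label{thm:separator}
Let $s,w$ be positive integers, and suppose that every induced subgraph of $G$ with clique number at most $8s$ has treewidth less than $w$. Put
$$m=4sw,\qquad\epsilon=\frac{1}{8m^2},\qquad k=\frac{16\,w\,n^{1/s}\log^2(4n)}{\epsilon}.$$
Then there is a set $S\subseteq V$ with $\alpha(S)\leq k$ such that every component of $G-S$ has at most $(1-\epsilon)n$ vertices.
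\end{theorem}

\begin{proof}
If $S$ is an $A$--$B$ separator with $|A|,|B|\geq\epsilon n$, then every component of $G-S$ misses $A$ or misses $B$, and so has at most $(1-\epsilon)n$ vertices. We may therefore suppose, for a contradiction, that $G$ is $(\epsilon,k)$-inseparable. Take $R$ and $J$ from Theorem~\ref{thm:routing}, where now
$$\delta=\frac{1}{8m^2\,w\,n^{1/s}},$$
and take $p$ and $\mathcal{F}$ from Lemma~\ref{lem:containers}.

Let $\Gamma$ be the $m\times m$ grid, with vertex set $[m]^2$ and with its edges oriented arbitrarily. For each vertex $a$ of $\Gamma$ choose a uniformly random $\tau_a\in V$, and for each edge $e$ of $\Gamma$ choose a copy $R_e$ of $R$, all independently. For $e=ab$, put $P_e=R_e(\tau_a,\tau_b)$. When counting paths below, we count the indices $e$.

\begin{claim}\label{clm:sample}
With positive probability, no $P_e$ is empty and every $F\in\mathcal{F}$ meets fewer than $4s$ of the paths $P_e$.
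\end{claim}

\begin{proof}
For each edge $e=ab$, the pair $(\tau_a,\tau_b)$ is uniform on $V^2$ and independent of $R_e$. Hence $\mathbb{P}[P_e=\emptyset]\leq2\epsilon$. Since $\Gamma$ has fewer than $2m^2$ edges, the probability that some $P_e$ is empty is less than $4m^2\epsilon=1/2$. For the same reason, every $F\in\mathcal{F}$ satisfies
$$\mathbb{P}[P_e\cap F\neq\emptyset]\ \leq\ \sum_{z\in F}\mathbb{E}[\load_R(z)]\ \leq\ \delta\cdot p(F)\ \leq\ 2w\delta.$$
Partition the edges of $\Gamma$ into four matchings, by taking alternate edges of the rows and alternate edges of the columns. Each matching $M$ has at most $m^2/2$ edges, and the paths $P_e$ with $e\in M$ are mutually independent. So the probability that at least $s$ of them meet $F$ is at most
$$\binom{|M|}{s}(2w\delta)^s\ \leq\ (m^2w\delta)^s\ \leq\ \frac{1}{8n}.$$
There are $4n$ pairs $(M,F)$, so the probability that this happens for some pair is at most $1/2$. The claim follows.
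\end{proof}

Fix an outcome as in Claim~\ref{clm:sample}, and let $H$ be the subgraph of $G$ induced by the vertices of all the paths $P_e$. Every clique of $G$ lies in a member of $\mathcal{F}$, and hence meets fewer than $4s$ paths. In particular, every vertex lies on fewer than $4s$ paths. Moreover, an induced path has at most two vertices in a clique, so $\omega(H)\leq8s$. By hypothesis, $H$ has a tree decomposition whose bags have at most $w$ vertices. Each of these bags meets fewer than $4sw=m$ paths.

For $i\in[m]$, let $B_i$ be the union of the paths $P_e$ over all edges $e$ in row $i$ or column $i$ of $\Gamma$. Since row $i$ and column $i$ together form a connected subgraph of $\Gamma$, the graph $H[B_i]$ is connected. Furthermore, $\tau_{(i,j)}\in B_i\cap B_j$ for all $i,j$. By Proposition~\ref{prop:basic}(a), some bag meets all of $B_1,\dots,B_m$. Every edge of $\Gamma$ is used for exactly one $i$, so this bag meets at least $m$ paths, a contradiction.
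\end{proof}

\section{Proofs of the Main Results}\label{sec:main}

\SingleThm*

\begin{proof}
Let $\epsilon$ and $k$ be as in Theorem~\ref{thm:separator}. We show by induction on $n'$ that every induced subgraph $G'$ of $G$ with $n'\geq1$ vertices satisfies $\atw(G')\leq k(1+\epsilon^{-1}\ln n')$.

The hypothesis passes to $G'$, and the formula for $k$ is increasing in $n$. So Theorem~\ref{thm:separator} gives a set $S\subseteq V(G')$ with $\alpha(S)\leq k$ such that each component $C$ of $G'-S$ has at most $(1-\epsilon)n'$ vertices. If $S=V(G')$, a single bag suffices. Otherwise, since $\ln(1-\epsilon)\leq-\epsilon$, induction gives $\atw(C)\leq k\epsilon^{-1}\ln n'$ for each $C$. Join the trees of the corresponding decompositions into one tree, and add $S$ to every bag. This is a tree decomposition of $G'$ with the claimed bound.

Finally, $\atw(G)\leq k(1+\epsilon^{-1}\ln n)\leq k\epsilon^{-1}\log(4n)$, and substituting $\epsilon^{-1}=2^7s^2w^2$ gives the theorem.
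\end{proof}

The implication {\em (ii) $\rightarrow$ (iii)} of Theorem~\ref{thm:main} rests, as in~\cite{CEL}, on a Ramsey bound of Erd\H{o}s and Hajnal~\cite{EH}. We include a proof of the case we need. The partition it uses also appears in~\cite[Lemma~3.2]{CEL}.

\begin{lemma}\label{lem:EH}
Let $t\geq2$. If $G$ has no induced $K_{t,t}$, then $n\leq(2\,\alpha(V)\,\omega(G))^t$.
\end{lemma}

\begin{proof}
Let $I$ be a maximum independent set. For $v\in V$, let $Z(v)$ be $N[v]\cap I$ if this set has fewer than $t$ elements, and an arbitrary $t$-element subset of it otherwise. Then $Z(v)$ is non-empty, so it takes at most $|I|^t$ different values.

Let $Y$ be an independent set on which $Z(v)$ takes a constant value $Z$. If $|Z|=t$, then every vertex of $Y$ is adjacent to all of $Z$, so $|Y|<t$ because there is no induced $K_{t,t}$. If $|Z|<t$, then $Y$ is disjoint from and anti-complete to $I\setminus Z$, so $|Y|\leq|Z|<t$ because $I$ is maximum. By Proposition~\ref{prop:ramsey}, each value is therefore taken by at most $(\omega(G)+1)^{t-1}\leq(2\omega(G))^t$ vertices.
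\end{proof}

\MainThm*

\begin{proof}
{\em (i) $\implies$ (ii)}\quad Take $c_2=c_1$.

\smallskip
{\em (ii) $\implies$ (iii)}\quad Choose $t\geq2$ with $t>(2\log(2t))^{c_2}$. By Proposition~\ref{prop:basic}(c) we have $K_{t,t}\notin\mathcal{C}$, so no member of $\mathcal{C}$ has an induced $K_{t,t}$. Let $G\in\mathcal{C}$ have $n\geq3$ vertices, and apply Lemma~\ref{lem:EH} to the bags of a tree decomposition attaining $\atw(G)$. Since $2\leq\log^2n$, we obtain
$$\tw(G)\ \leq\ \big(2\,\omega(G)\,(\omega(G)\log n)^{c_2}\big)^t\ \leq\ (\omega(G)\log n)^{(c_2+2)t}.$$

\smallskip
{\em (iii) $\implies$ (i)}\quad Let $G\in\mathcal{C}$ have $n\geq3$ vertices, and put $s=\lceil\log n\rceil$ and $w=\lfloor(8s\log n)^{c_3}\rfloor+1$. Every induced subgraph of $G$ with clique number at most $8s$ has treewidth less than $w$. This follows from {\em (iii)} and heredity if the subgraph has at least three vertices, and from $w\geq2$ otherwise. As $n^{1/s}\leq2$, Theorem~\ref{thm:single} gives
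$$\atw(G)\ \leq\ 2^{19}s^4w^5\log^3(4n)\ \leq\ K(\log n)^{10c_3+7},$$
where $K$ depends only on $c_3$. Since $\log n\geq\log3>1$, the factor $K$ can be absorbed into the exponent.
\end{proof}

\SubpolyCor*

\begin{proof}
Given $\eta>0$, fix $s=\lceil3/\eta\rceil$. For an $n$-vertex graph $G\in\mathcal{C}$, the assumption with $q=8s$ lets us apply Theorem~\ref{thm:single} with $w=O(n^{\eta/15})$. Hence $\atw(G)=O(n^{2\eta/3}\log^3(4n))=O(n^\eta)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived Theorem~\ref{thm:main} from one inequality, Theorem~\ref{thm:single}, which holds for all graphs, and we have not tried to optimize its exponents. The results of~\cite{CEL} on independence-containers and on separating two non-adjacent vertices are neither used nor reproved here.

A hereditary $(\tw,\omega)$-bounded class has poly-logarithmic tree-independence number when the bounding function is a polynomial, and sub-polynomial tree-independence number for any bounding function. The gap between these conclusions comes from the factor $n^{1/s}$, which pays for the union bound in Claim~\ref{clm:sample}. We do not know whether it can be closed.

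\begin{problem}
Does every hereditary $(\tw,\omega)$-bounded class have poly-logarithmic tree-independence number?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BC}
\'E.~Bonnet and Y.~Chang.
QPTAS for Max Weight Independent Set in graphs with strongly edge-sublinear separators.
arXiv:2610.16025, 2026.

\bibitem{CEL}
M.~Chudnovsky, Ajaykrishnan E~S, and D.~Lokshtanov.
(Treewidth, clique)-boundedness and poly-logarithmic tree-independence.
arXiv:2510.15074, 2025.

\bibitem{CT}
M.~Chudnovsky and N.~Trotignon.
On treewidth and maximum cliques.
{\em Innovations in Graph Theory}, 2:223--243, 2025.

\bibitem{dms2}
C.~Dallard, M.~Milani\v{c}, and K.~\v{S}torgel.
Treewidth versus clique number. II. Tree-independence number.
{\em J. Combin. Theory Ser. B}, 164:404--442, 2024.

\bibitem{dms3}
C.~Dallard, M.~Milani\v{c}, and K.~\v{S}torgel.
Treewidth versus clique number. III. Tree-independence number of graphs with a forbidden structure.
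{\em J. Combin. Theory Ser. B}, 167:338--391, 2024.

\bibitem{Diestel}
R.~Diestel.
{\em Graph Theory}, 5th edition, Chapter 12. Springer, 2017.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal.
Ramsey-type theorems.
{\em Discrete Appl. Math.}, 25:37--52, 1989.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
{\em Compositio Math.}, 2:463--470, 1935.

\bibitem{EKT}
L.~Esperet, R.~J. Kang, and S.~Thomass\'e.
Separation choosability and dense bipartite induced subgraphs.
{\em Combin. Probab. Comput.}, 28:720--732, 2019.

\bibitem{GM}
M.~Grohe and D.~Marx.
On tree width, bramble size, and expansion.
{\em J. Combin. Theory Ser. B}, 99:218--228, 2009.

\bibitem{Korchemna}
V.~Korchemna, D.~Lokshtanov, S.~Saurabh, V.~Surianarayanan, and J.~Xue.
Efficient approximation of fractional hypertree width.
In {\em Proceedings of FOCS 2024}, pages 754--779.

\bibitem{KL}
T.~Korhonen and D.~Lokshtanov.
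Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results.
In {\em Proceedings of SODA 2024}.

\bibitem{LR}
T.~Leighton and S.~Rao.
Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms.
{\em J. ACM}, 46:787--832, 1999.

\bibitem{Munaro}
A.~Munaro.
Clique-dependent strongly sublinear treewidth and strongly sublinear tree-independence number.
arXiv:2609.24684, 2026.

\bibitem{vN}
J.~von Neumann.
Zur Theorie der Gesellschaftsspiele.
{\em Math. Ann.}, 100:295--320, 1928.

\bibitem{Yolov}
N.~Yolov.
Minor-matching hypertree width.
In {\em Proceedings of SODA 2018}, pages 219--233.

\end{thebibliography}

\end{document}
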